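\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}^2}
\newcommand{\kk}{\mathbf{k}}

\title{Almost All Pisot Numbers Lie in the Weyl Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Diller and Favre, a dynamical degree $\lambda>1$ of a birational map of the projective plane is a Salem or a Pisot number. We prove a converse for Pisot numbers: in each degree, those that are dynamical degrees of birational maps of $\PP$ defined over $\Q$ have density one. This follows from a criterion involving only the degree of the number, its size, and the size of its conjugates. We also show that every Pisot number whose other conjugates are smaller than a certain absolute constant is a dynamical degree, and we count asymptotically the dynamical degrees of a given algebraic degree.
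\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A real algebraic integer $\theta>1$ is a \emph{Pisot number} if its other Galois conjugates lie in the open unit disk. It is a \emph{Salem number} if they lie in the closed unit disk and at least one has modulus $1$.

\vspace{1ex}
These numbers govern the growth of birational maps of the plane. For a field $\kk$, let $\Lambda_\kk$ be the set of \emph{dynamical degrees}
\[ \lambda(f)=\lim_{j\to\infty}(\deg f^j)^{1/j},\qquad f\in \mathrm{Bir}(\PP_\kk). \]
Diller and Favre \cite{DF} proved that every element of $\Lambda_\kk\setminus\{1\}$ is a Salem or a Pisot number. Blanc and Cantat \cite{BC} posed the problem of describing which of these numbers occur. They showed that $\Lambda_\kk$ is well ordered, so that infinitely many Pisot numbers do not.

\vspace{1ex}
The work of Nagata \cite{Na}, McMullen \cite{Mc}, Uehara \cite{Ue} and Blanc and Cantat \cite{BC} identifies $\Lambda_\C$ with the \emph{Weyl spectrum} $\Lambda_W$, the closure of the set of spectral radii of elements of the Coxeter groups of type $E_n$. Bot \cite{Bo} found the order type of this set. Kim \cite{Ki} gave a recursive enumeration of it, and showed that it contains the Pisot numbers up to the golden ratio and the limit points of Pisot numbers up to $2$. These results start from a group element and compute its growth rate. It is harder to start from a number and find a map. Brandhorst \cite{Br}, who studies this direction for tori, K3 and Enriques surfaces, points out how little is known about it for rational surfaces. If the dimension is allowed to grow, every weak Perron number is a dynamical degree \cite{BvS}.

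\vspace{1ex}
In this article we show that, in each degree, the condition of Diller and Favre is almost always sufficient for Pisot numbers. Let $\mathcal P_n(Y)$ be the finite set of Pisot numbers $\theta\le Y$ of degree $n$.

\begin{main}
For every $n\ge1$,
\[ \lim_{Y\to\infty}\frac{|\mathcal P_n(Y)\cap\Lambda_\Q|}{|\mathcal P_n(Y)|}=1 . \]
In particular, almost all Pisot numbers of degree $n$ lie in the Weyl spectrum.
\end{main}

From now on, $\kk$ is any field that is not algebraic over a finite field, for instance $\Q$, $\C$ or $\mathbb F_p(t)$. The Main Theorem holds for each such field. For a Pisot number $\theta$ with other conjugates $z_1,\dots,z_{n-1}$, put $\rho(\theta)=\max|z_i|$, with $\rho(\theta)=0$ if $n=1$. We deduce the Main Theorem from the following criterion, which also gives the whole degree sequence of the map.

\begin{thma}
For every $0<\rho<1$ there is a constant $C=C(\rho)$ with the following property. Let $\theta$ be a Pisot number of degree $n$ such that
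\[ \rho(\theta)\le\rho\qquad\text{and}\qquad \theta\ge C^n . \]
Then there are a map $f\in\mathrm{Bir}(\PP_\kk)$ and an integer $M\ge0$ such that
\[ \sum_{j\ge0}\deg(f^j)\,x^j=\frac{(1+x)^M}{(1-\theta x)(1-z_1x)\cdots(1-z_{n-1}x)} . \]
In particular, $\lambda(f)=\theta$.
\end{thma}

Thus, for fixed $n$ and $\rho$, only finitely many Pisot numbers of degree $n$ with $\rho(\theta)\le\rho$ fail to be dynamical degrees.

\begin{rem}
No lower bound on $\theta$ alone can suffice. For an integer $a\ge3$, the Pisot numbers defined by $t^m(t-a)=1$ decrease to $a$ as $m\to\infty$. Since $\Lambda_\kk$ is well ordered, it contains only finitely many of them. The numerator $(1+x)^M$ cannot be omitted either: the series $1/(1-ax-x^2)=1+ax+(a^2+1)x^2+\cdots$ violates $\deg f^2\le(\deg f)^2$.
\end{rem}

The bound in Theorem A is only exponential in $n$. This gives a criterion with no condition on the degree or on the size of $\theta$.

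\begin{thmb}
There is an absolute constant $\rho_0>0$ such that every Pisot number $\theta$ with $\rho(\theta)\le\rho_0$ belongs to $\Lambda_\kk$.
\end{thmb}

Let $v_m$ be the volume of the set of $(q_1,\dots,q_m)\in\R^m$ for which all roots of $t^m+q_1t^{m-1}+\dots+q_m$ lie in the closed unit disk. Thus $v_0=1$, $v_1=2$ and $v_2=4$.

\begin{thmc}
For every $n\ge1$, the number of elements of $\Lambda_\kk\cap[1,Y]$ of degree $n$ over $\Q$ is asymptotic to $v_{n-1}Y^n/n$ as $Y\to\infty$.
\end{thmc}

\begin{rem}
Salem numbers contribute only to the error term in Theorem C, and we do not determine which proportion of them is realized. We also leave open whether only finitely many Pisot numbers of each degree are missed.
\end{rem}

The map in Theorem A is a Jonqui\`eres map of very large degree, followed by a chain of Jonqui\`eres maps of much smaller degree. Each of them contributes a factor to the generating function of the degrees. A single map can only contribute factors lying in a certain cone. We choose the chain so that division by its factors carries the polynomial of $\theta$ into this cone. These divisions leave remainders, which have to be cancelled exactly. The main observation is that one orbit of points can meet the base points of the large map many times, and then meet a base point of a small map only once. A few such orbits can therefore carry a very long remainder.

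\vspace{1ex}
Describing a map by the orbits of its base points goes back to Bedford and Kim \cite{BK}; see also \cite{Ue,Ki}. Placing these points on a cuspidal cubic is the method of \cite{Mc,Di,Ue,Bo}, and Kim \cite{Ki} uses the fact that the multiplier on the cubic is a free parameter in the Pisot case. We prove the realization statement that we need in full.

\vspace{1ex}
Section \ref{S:coxeter} introduces the combinatorial data, which we call schemes, and computes their degree sequences. Section \ref{S:real} realizes every scheme by a birational map. Section \ref{S:poly} contains the approximation and division results for polynomials. Theorems A and B are proved in Section \ref{S:pisot}, and the Main Theorem and Theorem C in Section \ref{S:density}.

\section{Schemes in the Coxeter Group}\label{S:coxeter}

\subsection{Jonqui\`eres elements}
Let $I$ be a countable set. Let $\Z^{1,I}$ be the lattice with orthogonal basis $e_0$, $(e_i)_{i\in I}$, where $e_0\cdot e_0=1$ and $e_i\cdot e_i=-1$. We write $(d;m_i)$ for $de_0-\sum m_ie_i$. We also use vectors with coordinates in a commutative ring, possibly with infinite support. The product of two vectors is defined when one of them has finite support.

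Let $c\in I$, and let $S\subset I\setminus\{c\}$ have $2X-2$ elements, where $X\ge2$. With $a=d-m_c$, the \emph{Jonqui\`eres element} $\iota_{c,S}:(d;m_i)\mapsto(d';m'_i)$ is given by
\begin{equation}\label{E:jonq}
d'=Xa+m_c-\sum_{i\in S}m_i,\qquad m_c'=d'-a,\qquad m_i'=a-m_i\quad(i\in S),
\end{equation}
and $m_i'=m_i$ for all other $i$. If $S=\{i,j\}$, this is the reflection through $e_0-e_c-e_i-e_j$ composed with the transposition of $i$ and $j$. We call such an element \emph{quadratic}. It preserves $a$ and adds $a-m_i-m_j$ to $d$. Splitting $S$ into pairs, we see that $\iota_{c,S}$ is a product of $X-1$ quadratic elements. In particular, it is an isometry.

\subsection{Schemes}
A scheme records the times at which each orbit of points passes through a base point.

\begin{defn}\label{D:scheme}
A \emph{scheme} consists of an integer $r\ge1$, integers $X_k\ge2$ $(k\in\Z)$ depending only on $k$ modulo $r$, and a finite list of subsets of $\Z$, called \emph{tracks}, of three kinds:
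\begin{enumerate}
\item one \emph{central track} for each $k\in\{0,\dots,r-1\}$, equal to $\{k\}$ or to $\{0,k\}$;
\item \emph{simple tracks}, which are nonempty finite sets; repetitions are allowed, and $\{0\}$ must occur;
\item \emph{loops}, which are pairwise distinct residue classes modulo $r$.
\end{enumerate}
Let $I$ consist of the loops and of all translates of the finite tracks by multiples of $r$. Translates of different entries of the list count as different, and members of $I$ are again called tracks. Let $c_k\in I$ be the translate of a central track whose largest element is $k$. Let $S_k$ be the set of all other members of $I$ that contain $k$. We require that
\[ |S_k|=2X_k-2\qquad\text{for all }k . \]
\end{defn}

If only $|S_k|\le 2X_k-2$ holds, we can reach equality by adding simple tracks $\{k\}$.

Put $\iota_k=\iota_{c_k,S_k}$. An \emph{orbit} is a sequence of vectors $v(k)=(d(k);m_T(k))$, $k\in\Z$, with $v(k+1)=\iota_kv(k)$. We write $a(k)=d(k)-m_{c_k}(k)$. For a finite track $T\in I$, the coordinate $m_T(k)$ is constant for $k\le\min T$ and for $k>\max T$. We call these two constants the \emph{initial} and \emph{final} values of $T$.

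Translation by $r$ is a permutation $\tau$ of $I$. It acts on vectors by $\tau e_0=e_0$ and $\tau e_T=e_{\tau T}$. Set
\[ \omega=\tau^{-1}\iota_{r-1}\cdots\iota_1\iota_0 . \]
Since $\tau\iota_k\tau^{-1}=\iota_{k+r}$, every orbit satisfies $v(jr)=\tau^j\omega^jv(0)$. The \emph{degree sequence} of the scheme is $D_j=\omega^je_0\cdot e_0$, $j\ge0$.

\begin{lem}\label{L:rigid}
Consider an orbit with coordinates in a field. If $v(0)$ has finite support and all initial values are zero, then $v(0)=0$.
\end{lem}

\begin{proof}
Since $v(0)$ has finite support, there is $k_0<0$ such that every track with $\max T\le k_0$ has final value $0$. In what follows, $k\le k_0$.

The final value of $c_k$ is $d(k+1)-a(k)$, so $d(k+1)=a(k)$. If $r$ divides $k$, the simple track $\{k\}$ has final value $a(k)$, so $a(k)=0$. Now $m_{c_k}(k)$ is either $0$ or $a(k')$ for a multiple $k'<k$ of $r$. Hence $m_{c_k}(k)=0$, and $d(k+1)=a(k)=d(k)$. It follows that $d(k)=a(k)=0$ for all $k\le k_0$.

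By \eqref{E:jonq}, the coordinates of all finite tracks then vanish at all times $k\le k_0$. At most one loop contains a given $k$, and the formula for $d(k+1)$ shows that its coordinate vanishes too. Thus $v(k_0)=0$, and so $v(0)=0$.
\end{proof}

\subsection{Formula for the degree sequence}
For a nonempty finite set $U=\{u_1<\dots<u_s\}$ of non-negative integers, put
\[ A_U(x)=\sum_{i<j}(-1)^{j-i}x^{u_j-u_i},\qquad B_U(x)=x^{u_1}-x^{u_2}+x^{u_3}-\cdots . \]
We use only two shapes of simple tracks:
\begin{itemize}
\item \emph{type A at $k$}: the set $k+rU$, where $0\le k<r$;
\item \emph{type B at $k$}: the set $(-rU)\cup\{k\}$, where $0<k<r$.
\end{itemize}
A track of type A contributes $|U|$ to $|S_k|$. A track of type B contributes $|U|$ to $|S_0|$ and only $1$ to $|S_k|$.

For $0\le k<r$, define $F_k(x)$ as follows. Start with $X_k$, and add $A_U$ for each track of type A at $k$. Subtract $x/(1+x)$ if $k+r\Z$ is a loop. If $k=0$, also add $A_U$ for every track of type B. Let $b_k(x)$ be the sum of the $B_U$ over the tracks of type B at $k$. Let $\varepsilon_k=1$ if $k>0$ and the central track is $\{0,k\}$, and let $\varepsilon_k=0$ otherwise.

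\begin{prop}\label{P:formula}
Define $\phi_0=1$ and
\begin{equation}\label{E:phi}
\phi_{k+1}=F_k\cdot(\phi_k-\varepsilon_k)+\varepsilon_k-b_k\qquad(0\le k<r).
\end{equation}
Then $\sum_{j\ge0}D_jx^j=1/(1-x\phi_r)$.
\end{prop}

\begin{proof}
Take the orbit with $v(0)=e_0$, and put
\[ d_k=\sum_{j\ge0}d(k+jr)x^j,\qquad a_k=\sum_{j\ge0}a(k+jr)x^j . \]
By \eqref{E:jonq}, for $l\ge0$ and $l\in T$ we have
\[ m_T(l)=a(l_1)-a(l_2)+a(l_3)-\cdots, \]
where $l_1>l_2>\cdots$ are the elements of $T\cap[0,l)$. In particular, $a_0=d_0$ and $a_k=d_k-\varepsilon_kd_0$.

Now sum the formula for $d(k+jr+1)$ over $j$. The translates of a track of type A at $k$ contribute $A_Ua_k$ to $d_{k+1}$. A loop through $k$ contributes $-(x-x^2+\cdots)a_k$. The translates of a track of type B at $k$ contribute $A_Ua_0$ to $d_1$ and $-B_Ua_0$ to $d_{k+1}$. A central track $\{0,k\}$ contributes nothing to $d_1$. Hence
\[ d_{k+1}=F_ka_k+\varepsilon_kd_0-b_kd_0, \]
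so $d_k=\phi_kd_0$ for $0\le k\le r$. Finally, $d_0=\sum D_jx^j$ and $d_0=1+xd_r$.
\end{proof}

\begin{eg}
Let $r=1$ and $X_0=2$, with the central track $\{0\}$, the simple track $\{0\}$ and the loop $\Z$. Then $\phi_1=(2+x)/(1+x)$ and $\sum D_jx^j=(1+x)/(1-x-x^2)$. The degrees are $1,2,3,5,8,\dots$, and their growth rate is the golden ratio.
\end{eg}

\section{Realization of Schemes on $\PP$}\label{S:real}

The field $\kk$ contains a ring $\mathcal R$ isomorphic to $\Z$ or to $\mathbb F_p[t]$. We work over its fraction field $F$.

\subsection{Points on a cuspidal cubic}
For $d,p\in F$, put $\gamma_d(p)=[1:p:p^3-dp^2]$. We call a vector $u=(d;m_i)$ over $F$ \emph{separated} if the $m_i$ are pairwise distinct. Such a vector determines the distinct points $\gamma_d(m_i)$. For an irreducible plane curve $Z$ over an algebraically closed extension of $F$, set
\[ [Z]_u=\bigl(\deg Z;\ \operatorname{mult}_{\gamma_d(m_i)}Z\bigr). \]

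\begin{lem}\label{L:quadratic}
Let $\eta=\iota_{c,\{i,j\}}$. Suppose that $u$ and $\eta u$ are separated and that $d\ne m_c+m_i+m_j$. Then there is a quadratic birational map $\sigma$ over $F$ such that $[\sigma(Z)]_{\eta u}=\eta[Z]_u$ for every irreducible curve $Z$ not contracted by $\sigma$.
\end{lem}

\begin{proof}
Write $p_1,p_2,p_3$ for $m_c,m_i,m_j$, and put $d'=2d-p_1-p_2-p_3$. Under $\gamma_d$, linear forms pull back to the space $V_d=\langle1,p,p^3-dp^2\rangle$. So three distinct points are collinear exactly when their parameters add up to $d$, and the points $\gamma_d(p_l)$ are not collinear.

Quadratic forms pull back isomorphically to $\langle1,p,p^2,p^3,p^4,p^6-2dp^5\rangle$. Comparing the coefficients of $p^6$ and $p^5$, we see that those vanishing at the three points pull back to
\[ (p-p_1)(p-p_2)(p-p_3)\,V_{d'} . \]
Hence there is a quadratic map $\sigma$ with base points $\gamma_d(p_l)$ and with $\sigma\circ\gamma_d=\gamma_{d'}$.

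The line through $\gamma_d(p_2)$ and $\gamma_d(p_3)$ pulls back to $(p-p_2)(p-p_3)(p-p_1')$, where $p_1'=d-p_2-p_3$. The conics of the net that contain this line therefore correspond to the lines through $\gamma_{d'}(p_1')$. So $\sigma$ contracts the line to $\gamma_{d'}(p_1')$, and similarly for the other two lines. The numbers $p_1',p_2',p_3'$ are the three new coordinates of $\eta u$.

Every other coordinate $m_l$ differs from the $p$'s and from the $p'$'s, because $u$ and $\eta u$ are separated. Thus $\gamma_d(m_l)$ lies on none of the three lines, and $\sigma$ is a local isomorphism there, with image $\gamma_{d'}(m_l)$. The lemma now follows from the classical formulas for the degree and the multiplicities of the image of a curve under a quadratic map.
\end{proof}

\subsection{A separated eigenvector}
Fix a scheme. Write $\iota_{r-1}\cdots\iota_0=\eta_h\cdots\eta_1$ by factoring each $\iota_k$ into quadratic elements. For a vector $u$, put $u_l=\eta_l\cdots\eta_1u$ for $0\le l\le h$.

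\begin{lem}\label{L:eigen}
There are $\ell\in F^*$ and a vector $u$ over $F$ with $\ell\,\omega u=u$, such that each pair $(\eta_l,u_{l-1})$ satisfies the hypotheses of Lemma \ref{L:quadratic}.
\end{lem}

\begin{proof}
Let $T_1,\dots,T_q$ be the finite tracks in $I$ with $0\le\min T_i<r$. For $j\ge0$ we have $\omega^{-j}e_{T_i}=e_{\tau^jT_i}$. With indeterminates $x,\xi_1,\dots,\xi_q$, define
\[ u=\sum_{i=1}^q\xi_i\sum_{j\in\Z}x^j\,\omega^je_{T_i}. \]
Each coordinate of $u$ is a linear form in $\xi$ with coefficients in $\mathcal R((x))$, and $x\,\omega u=u$.

\vspace{1ex}
\emph{The required inequalities hold formally.} Each of them has the form $\alpha\cdot u\ne0$, where $\alpha$ is the image of some $e_i-e_j$ or $e_0-e_c-e_i-e_j$ under an automorphism of $\Z^{1,I}$. So $\alpha$ has finite support and is nonzero over $F$. Suppose that $\alpha\cdot u=0$. Then $\omega^j\alpha\cdot e_{T_i}=0$ for all $i$ and all $j\in\Z$. This says that the orbit with $v(0)=\alpha$ has all initial values zero, which contradicts Lemma \ref{L:rigid}.

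\vspace{1ex}
\emph{The coordinates are rational.} Let $I_0$ be the finite set consisting of the loops and the finite tracks with $\min T<r$ and $\max T\ge0$. Let $\pi$ be the projection onto the span $V_0$ of $e_0$ and the $e_T$, $T\in I_0$. Let $V_-$ be the span of the $e_T$ with $\max T<0$. Then $\omega V_-\subset V_-$ and $\omega V_0\subset V_0\oplus V_-$. Therefore
\[ \pi u=(1-x\,\pi\omega|_{V_0})^{-1}\sum_i\xi_ie_{T_i}. \]
Put $\Delta=\det(1-x\,\pi\omega|_{V_0})$, and note that $\Delta(0)=1$. The coordinates of the vectors $\pi u_l$ lie in $\mathcal R[x,\Delta^{-1}][\xi]$.

The $\eta_l$ do not change the coordinates outside $I_0$. For $j\ge1$, the coordinate of $u$ at $\tau^jT_i$ is $-x^{-j}\xi_i$. If $0\le\max T<r$, the relation $x\,\omega u=u$ shows that the coordinate of $u$ at $\tau^{-j}T$ is $x^j$ times the coordinate of $u_h$ at $T$. Hence every coordinate of every $u_l$ has the form $x^j\psi$, where $j\in\Z$ and $\psi$ lies in a fixed finite set $\mathcal F\subset\mathcal R[x,\Delta^{-1}][\xi]$.

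\vspace{1ex}
\emph{Specialization.} Write a nonzero $\psi\in\mathcal R[x^{\pm1},\Delta^{-1}][\xi]$ as $x^{\nu(\psi)}(\psi_0(\xi)+O(x))$ with $\psi_0\ne0$. Let $\mathcal G$ be the finite set consisting of
\begin{itemize}
\item the nonzero elements of $\mathcal F$;
\item the nonzero elements $\psi-x^{\nu(\psi)-\nu(\psi')}\psi'$, for nonzero $\psi,\psi'\in\mathcal F$;
\item the $h$ quantities $d-m_c-m_i-m_j$ attached to the pairs $(\eta_l,u_{l-1})$.
\end{itemize}
Choose $\xi\in\mathcal R^q$ with $\psi_0(\xi)\ne0$ for all $\psi\in\mathcal G$. Then choose a prime element $\ell\in\mathcal R$ dividing none of these values, and substitute $x=\ell$. This is possible because $\Delta(\ell)\equiv1\pmod\ell$. Each $\psi\in\mathcal G$ becomes an element of $F$ of $\ell$-adic valuation $\nu(\psi)$.

Consider a nonzero difference $x^j\psi-x^{j'}\psi'$ with $\psi,\psi'\in\mathcal F$. Either its two terms have different valuations (one may be zero), or it is a power of $x$ times an element of $\mathcal G$. In both cases it remains nonzero after the substitution. So all the required inequalities survive.
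\end{proof}

\begin{thm}\label{T:real}
For every scheme there is $f\in\mathrm{Bir}(\PP_\kk)$ with $\deg f^j=D_j$ for all $j\ge0$.
\end{thm}

\begin{proof}
Take $u$ and $\ell$ from Lemma \ref{L:eigen}, and let $\sigma_1,\dots,\sigma_h$ be the maps given by Lemma \ref{L:quadratic}. The linear map $L=\operatorname{diag}(1,\ell,\ell^3)$ sends $\gamma_d(p)$ to $\gamma_{\ell d}(\ell p)$, and $\ell u_h=\tau u$. Hence $f=L\circ\sigma_h\circ\dots\circ\sigma_1$ satisfies
\[ [f(Z)]_u=\omega[Z]_u \]
whenever $Z$ is not contracted at any stage. Let $Z$ be the generic line over $F$. It contains no $F$-point, so $[Z]_u=e_0$. No birational map defined over $F$ contracts it, and $\deg f^j(Z)=\deg f^j$. Thus $\deg f^j=\omega^je_0\cdot e_0=D_j$.
\end{proof}

\section{Admissible Polynomials}\label{S:poly}

For a real power series $g=\sum g_kx^k$ and $s\ge1$, put
\[ \|g\|_s=\sum|g_k|s^k,\qquad \|g\|=\|g\|_1,\qquad \mu(g)=-g_1-\sum_{k\ge2}k\max(g_k,0). \]
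The norms are submultiplicative. The function $\mu$ is superadditive and positively homogeneous, and $\mu(g)\ge-\sum k|g_k|$. It does not decrease if we lower a coefficient or drop the terms of degree greater than some $L\ge1$. The \emph{partial sums} of $g$ are the numbers $g_0+\dots+g_k$, that is, the coefficients of $g/(1-x)$. We give the zero polynomial degree $0$.

\subsection{Polynomials produced by tracks}

\begin{lem}\label{L:typeA}
If $g\in\Z[x]$ and $\mu(g)\ge0$, then $g-g(0)=\sum_iA_{U_i}$ for finitely many sets $U_i$ with $\sum_i|U_i|\le3\|g-g(0)\|$.
\end{lem}

\begin{proof}
We have $A_{\{0,k\}}=-x^k$, and $A_{\{0,1,i\}}=x^i-x^{i-1}-x$ for $i\ge2$. Hence $x^k-kx=\sum_{i=2}^kA_{\{0,1,i\}}$. Let $g_k^\pm=\max(\pm g_k,0)$. Then
\[ g-g(0)=\mu(g)(-x)+\sum_{k\ge2}g_k^+(x^k-kx)+\sum_{k\ge2}g_k^-(-x^k). \]
The sets used have total size
\[ 2\mu(g)+3\sum_{k\ge2}(k-1)g_k^++2\sum_{k\ge2}g_k^-\le3|g_1|+2\sum_{k\ge2}g_k^- .\qedhere \]
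\end{proof}

\begin{lem}\label{L:typeB}
If all partial sums of $b\in\Z[x]$ lie in $[0,Y]$, then $b$ is a sum of at most $Y$ polynomials $B_U$ with $U\subset\{0,\dots,\deg b\}$.
\end{lem}

\begin{proof}
For each integer $1\le y\le Y$, consider the sequence whose $k$-th term is $1$ if the $k$-th partial sum is at least $y$, and $0$ otherwise. Unless it vanishes, it is the sequence of partial sums of some $B_U$ with $U\subset\{0,\dots,\deg b\}$. Add these polynomials.
\end{proof}

The number of tracks in Lemma \ref{L:typeB} does not depend on $\deg b$. This is what allows a map of small degree to absorb a long remainder.

\begin{defn}
A polynomial $g\in\Z[x]$ with $X=g(0)$ is \emph{admissible} if
\[ X\ge\max(100,\deg g),\qquad \|g-X\|\le X/20,\qquad \mu(g)\ge0 . \]
\end{defn}

\subsection{Approximation}
The next result moves an arbitrary polynomial with no roots near the closed unit disk into the cone $\mu>0$.

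\begin{prop}\label{P:approx}
For $0<\rho<1$ there is a constant $C_1$ with the following property. Let $Q=\prod_{i=1}^{n-1}(1-z_ix)$ be a real polynomial with $|z_i|\le\rho$. Then there are an integer $M\ge0$ and admissible polynomials $g_1,\dots,g_J$ such that $\Gamma=2^Mg_1(0)\cdots g_J(0)\le C_1^n$ and
\[ \frac{\Gamma\,Q}{(2+x)^Mg_1\cdots g_J}=1-\frac x4+E,\qquad E(0)=0,\qquad\sum_kk|E_k|\le\frac18 . \]
\end{prop}

\begin{proof}
Fix $1<s_\infty<s_0<\min(1/\rho,3/2)$, and fix $\beta\ge1$ with $k\le\beta s_\infty^k$ for all $k\ge1$. Put $\delta=1/(24\beta)$. All implied constants depend only on $\rho$.

\vspace{1ex}
\emph{Claim.} Let $s_\infty\le s'<s\le s_0$ and $K\ge1$, and let $R\in x\R[[x]]$ satisfy $\|R\|_s\le K$. Then there are integers $m,j\ge0$ and an admissible $g$ such that $m+j\log g(0)=O(K/(s-s'))$ and
\[ \bigl\|R-m\log(1+x/2)-j\log(g/g(0))\bigr\|_{s'}\le\delta K . \]

The series $\psi=-\log(1+x/2)$ satisfies
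\[ \mu(\psi)=\frac12-\sum_{i\ge1}4^{-i}=\frac16,\qquad\|\psi\|_s\le\log4<2 . \]
Put $m=\lceil6\beta K\rceil$ and $R'=R+m\psi$. Since $\mu(R)\ge-\beta K$, we have $\mu(R')\ge0$. Also $\|R'\|_s\le\beta_1K$, where $\beta_1=15\beta$.

Let $\beta_2=8\beta_1^2/\delta$, $j=\lceil\beta_2K\rceil$ and $u=R'/j$. Let $L$ be the least positive integer with $(s'/s)^L\le\delta/(4\beta_1)$. Define
\[ X=\lceil8\beta_2Ls^L/\delta\rceil,\qquad g=X+\sum_{k=1}^L\lfloor Xu_k\rfloor x^k,\qquad v=g/X-1 . \]
Then $\log X=O(L)=O(1/(s-s'))$ and $X\ge\max(100,L)$. Since we rounded down, $\mu(g)\ge X\mu(u)\ge0$. Moreover,
\[ j\|v-u\|_{s'}\le(s'/s)^L\|R'\|_s+jLs^L/X\le\delta K/2 . \]
It follows that $j\|v\|_{s'}\le2\beta_1K$ and $\|v\|_{s'}\le\delta/(4\beta_1)\le1/20$. So $g$ is admissible, and
\[ j\|\log(1+v)-v\|_{s'}\le j\|v\|_{s'}^2\le\delta K/2 . \]
The series in the claim is $j(u-v)+j(v-\log(1+v))$, so the claim is proved.

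\vspace{1ex}
Now start with $R_0=\log Q-\log(1-x/4)$. We have $\|R_0\|_{s_0}\le K_0$ for some $K_0\ge1$ with $K_0=O(n)$. Put
\[ s_i=s_\infty+2^{-i}(s_0-s_\infty),\qquad K_i=\max(1,\delta^iK_0), \]
and let $i_1$ be the least $i$ with $K_i=1$. For $i=0,\dots,i_1$, apply the claim to $R_i$ with $(s,s',K)=(s_i,s_{i+1},K_i)$, and call the resulting series $R_{i+1}$. The last series $R$ satisfies $\|R\|_{s_\infty}\le\delta$.

Let $M$ be the sum of the integers $m$, and list each polynomial $g$ with its multiplicity $j$. Since $2\delta\le1/12$ and $2^{i_1}\le2K_0$, we get
\[ \log\Gamma=O\Bigl(\sum_{i\le i_1}2^iK_i\Bigr)=O(n). \]
The quotient in the statement equals $(1-x/4)e^R$. Thus $E=(1-x/4)(e^R-1)$, so $\|E\|_{s_\infty}\le3\delta$ and $\sum k|E_k|\le3\beta\delta=1/8$.
\end{proof}

\subsection{Division}
We now divide by the factors in Proposition \ref{P:approx}, with remainders of the kind allowed by Lemma \ref{L:typeB}.

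\begin{lem}\label{L:div1}
Let $g$ be admissible, with $X=g(0)$. Let $H\in\Z[x]$ satisfy $\|H\|\le K$, where $K\ge2$. Then there is $b\in\Z[x]$, with all partial sums in $[0,3X/2]$, such that $g$ divides $H+b$ in $\Z[x]$ and
\[ \deg b\le\deg H+X(\log_2K+2). \]
\end{lem}

\begin{proof}
Write $g=X(1+v)$, so that $\|v\|\le1/20$ and $\deg v\le X$. Put
\[ \psi=\frac{H+3X/4}{g}=\Bigl(\frac HX+\frac34\Bigr)\sum_{j\ge0}(-v)^j,\qquad i=\lceil\log_2K\rceil,\qquad D=\deg H+iX . \]
The terms with $j\le i$ have degree at most $D$. Hence
\[ \sum_{k>D}|\psi_k|\le K\cdot20^{-i}/19<1/10 . \]
Choose $q\in\Z[x]$ of degree at most $D$ whose first $D+1$ partial sums are within $1/2$ of those of $\psi$. Then all partial sums of $q-\psi$ have modulus at most $3/5$. Set
\[ b=qg-H=3X/4+(q-\psi)g . \]
The partial sums of $(q-\psi)g$ have modulus at most $\frac35\|g\|<3X/4$. Finally, $\deg b\le D+X$.
\end{proof}

\begin{lem}\label{L:div2}
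For every $a\in\Z$ there are $\varepsilon\in\{0,1\}$ and $b\in\Z[x]$, with all partial sums in $\{0,1\}$, such that
\[ b(-2)-\varepsilon=a,\qquad\deg b\le\log_2(|a|+2)+1 . \]
\end{lem}

\begin{proof}
Choose $\varepsilon$ so that $a+\varepsilon$ equals $3y$ or $1-3y$ for an integer $y$. Expanding $y$ in base $-2$, write $y=q(-2)$ for a polynomial $q$ with coefficients in $\{0,1\}$. If $q\ne0$, then $2^{\deg q}\le3|y|\le|a|+2$. Take $b=(1-x)q$ in the first case and $b=1-(1-x)q$ in the second. The partial sums of $b$ are $q_k$ or $1-q_k$, respectively.
\end{proof}

\section{Pisot Numbers in the Dynamical Spectrum}\label{S:pisot}

\begin{proof}[Proof of Theorem A]
Put $Q=\prod(1-z_ix)$ and $P=(1-\theta x)Q\in\Z[x]$. Take $M$, $g_1,\dots,g_J$, $\Gamma$ and $E$ from Proposition \ref{P:approx}. Set $r=J+M+1$, and put
\[ g_k=2+x\quad(J<k<r),\qquad X_k=g_k(0)\quad(0<k<r),\qquad G=\max(\Gamma,2^n). \]
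The numbers $r$, $n$, $2^M$, $\|Q\|$ and $X_1+\dots+X_{r-1}$ are all at most $G$. Since $G\le\max(C_1,2)^n$, a suitable choice of $C$ ensures that
\[ \theta\ge G^{10} \]
and that $\theta$ exceeds any prescribed absolute constant. In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $\theta\to\infty$ and are uniform in all other data. Let
\[ N=G^2(2\log_2\theta+4). \]

\vspace{1ex}
\emph{Step 1: division along the chain.} Start with the integer polynomial
\begin{equation}\label{E:Hr}
H_r=\frac{(1+x)^M-P}{x}=\theta Q+\frac{(1+x)^M-Q}{x}.
\end{equation}
The last fraction has norm at most $2G$. We define $H_k,b_k\in\Z[x]$ for $k=r-1,\dots,1$.

If $k>J$, put $e=k-J-1$, and apply Lemma \ref{L:div2} to $a=(-1)^eH_{k+1}(-2)$. This gives $\varepsilon_k$ and $b_k$ such that the right-hand side of
\begin{equation}\label{E:step2}
(2+x)H_k=H_{k+1}+(1+x)^e\bigl(\varepsilon_k+(1+x)b_k\bigr)
\end{equation}
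vanishes at $x=-2$. So \eqref{E:step2} defines $H_k\in\Z[x]$. If $k\le J$, put $\varepsilon_k=0$, and use Lemma \ref{L:div1} with $K=\theta^2$ to obtain
\begin{equation}\label{E:step1}
g_kH_k=H_{k+1}+b_k .
\end{equation}

We check by descending induction that
\begin{equation}\label{E:bounds}
\deg H_k,\ \deg b_k\le G+(r-k)\,G\,(2\log_2\theta+4)\le N,\qquad\|H_k\|\le\theta^2 .
\end{equation}
The bounds on $H_r$ are clear. Given the bounds on $H_{k+1}$, the degree bounds at $k$ follow from Lemmas \ref{L:div1} and \ref{L:div2}, using $|H_{k+1}(-2)|\le2^{\deg H_{k+1}}\theta^2$. Next, $\|1/(2+x)\|=1$, and $\|1/g_k\|\le20/(19X_k)$ for $k\le J$. Also $\|b_k\|\le N+1$ for $k>J$, and $\|b_k\|\le\frac32X_k(N+1)$ for $k\le J$. In both cases we get
\[ \|1/g_k\|\le1,\qquad\|H_k-H_{k+1}/g_k\|\le G(N+2). \]
Therefore $\|H_k\|\le\theta G+2G+G^2(N+2)\le\theta^2$, which proves \eqref{E:bounds}. The same estimates, together with \eqref{E:Hr} and Proposition \ref{P:approx}, give
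\begin{equation}\label{E:H1}
\Bigl\|H_1-\frac\theta\Gamma\Bigl(1-\frac x4+E\Bigr)\Bigr\|\le2G+G^2(N+2).
\end{equation}

\vspace{1ex}
\emph{Step 2: the small maps.} For $0<k<r$, choose the following tracks. The central track is $\{0,k\}$ if $\varepsilon_k=1$, and $\{k\}$ otherwise. By Lemma \ref{L:typeB}, take tracks of type B at $k$ whose polynomials $B_U$ add up to $b_k$.
\begin{itemize}
\item If $k\le J$, there are at most $3X_k/2$ of them. By Lemma \ref{L:typeA}, take also tracks of type A at $k$ whose polynomials $A_U$ add up to $g_k-X_k$. Then $F_k=g_k$, and
\[ |S_k|\le\tfrac32X_k+\tfrac3{20}X_k\le2X_k-2 . \]
\item If $k>J$, there is at most one of them. Take also the loop $k+r\Z$. Then $F_k=(2+x)/(1+x)$, and $|S_k|\le2=2X_k-2$.
\end{itemize}

\vspace{1ex}
\emph{Step 3: the large map.} We have chosen at most $2G$ tracks of type B, each with $U\subset[0,N]$. Let $g_0$ be $H_1$ minus the sum of their polynomials $A_U$. Then $g_0\in\Z[x]$ and $\deg g_0\le N$. Since $\|A_U\|\le(N+1)^2$, we obtain from \eqref{E:H1} that
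\[ g_0=\frac\theta\Gamma\Bigl(1-\frac x4+E\Bigr)+E',\qquad\|E'\|=O(G^2N^2). \]
Because $G^9\le\theta^{9/10}$, we have
\[ N\|E'\|=O(G^8\log^3\theta)=o(\theta/\Gamma). \]
Put $X_0=g_0(0)$. Truncating the formula for $g_0$ at degree $N$, we find
\[ \mu(g_0)\ge\frac\theta\Gamma\Bigl(\frac14-\frac18\Bigr)-N\|E'\|\ge0, \]
as well as
\[ X_0=(1+o(1))\frac\theta\Gamma,\qquad\|g_0-X_0\|\le\Bigl(\frac38+o(1)\Bigr)\frac\theta\Gamma . \]
By Lemma \ref{L:typeA}, take tracks of type A at $0$ whose polynomials $A_U$ add up to $g_0-X_0$. Take also the central track $\{0\}$. Then $F_0=H_1$, and
\[ |S_0|\le3\|g_0-X_0\|+2G(N+1)+M\le\Bigl(\frac98+o(1)\Bigr)X_0<2X_0-2 . \]
Add one-point simple tracks until $|S_k|=2X_k-2$ for all $k$. At least one of them is $\{0\}$, and they do not change the $F_k$. We have constructed a scheme.

\vspace{1ex}
\emph{Step 4: the degree sequence.} In \eqref{E:phi} we have $\phi_1=H_1$. By \eqref{E:step1}, $\phi_k=H_k$ for $1\le k\le J+1$. For $k>J$, the recursion \eqref{E:phi} reads
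\[ \phi_{k+1}=\frac{2+x}{1+x}\,\phi_k-\frac{\varepsilon_k}{1+x}-b_k . \]
So \eqref{E:step2} gives $\phi_k=H_k/(1+x)^{k-J-1}$ for $J<k\le r$. By Proposition \ref{P:formula} and \eqref{E:Hr},
\[ \sum_{j\ge0}D_jx^j=\frac{(1+x)^M}{(1+x)^M-xH_r}=\frac{(1+x)^M}{P}. \]
Theorem \ref{T:real} provides a map $f$ with $\deg f^j=D_j$. The series has radius of convergence $1/\theta$, so $\lambda(f)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C\ge2$ be a constant given by Theorem A for $\rho=1/2$, and put $\rho_0=C^{-2}$. Suppose that $\theta$ has degree $n\ge2$ and that $\rho(\theta)\le\rho_0$. The norm of $\theta$ is a nonzero integer, so $\theta\rho_0^{\,n-1}\ge1$. Hence $\theta\ge C^{2n-2}\ge C^n$, and Theorem A applies. If $n=1$, then $\theta$ is the dynamical degree of the H\'enon map $(y,z)\mapsto(z,y+z^\theta)$.
\end{proof}

\section{Density of Pisot Numbers in the Weyl Spectrum}\label{S:density}

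It remains to see that the conjugates of a typical Pisot number stay away from the unit circle. Counts of the following kind are known; see \cite{ABPT,AP}. We include the short proof.

\begin{lem}\label{L:count}
Fix $n\ge1$ and $0<\rho\le1$. As $Y\to\infty$,
\[ |\{\theta\in\mathcal P_n(Y):\rho(\theta)\le\rho\}|\sim\rho^{n(n-1)/2}\,\frac{v_{n-1}}n\,Y^n . \]
\end{lem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Let $\mathcal E_\rho\subset\R^{n-1}$ be the set of $q$ for which all roots of $t^{n-1}+q_1t^{n-2}+\dots+q_{n-1}$ have modulus at most $\rho$. It is the image of $\mathcal E_1$ under $\operatorname{diag}(\rho,\rho^2,\dots,\rho^{n-1})$. Hence the compact semialgebraic set
\[ \mathcal K_\rho=\{y\cdot(1,q):0\le y\le1,\ q\in\mathcal E_\rho\} \]
has volume $\rho^{n(n-1)/2}v_{n-1}/n$.

To $a\in\Z^n$ attach the polynomial $t^n-a_0t^{n-1}-\dots-a_{n-1}$. If this is the minimal polynomial of a number $\theta$ being counted, then $a=\theta\cdot(1,q)+O(1)$ for some $q\in\mathcal E_\rho$. So $a$ is within bounded distance of $Y\mathcal K_\rho$, which gives the upper bound.

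For the lower bound, fix $0<\rho'<\rho''<\rho$ and $0<c<1$. Consider the integer points $a\in cY\mathcal K_{\rho'}$ with $a_{n-1}\ne0$ and with $a_0$ larger than a suitable constant. These two conditions exclude only $O(Y^{n-1})$ points. On the circle $|t|=\rho''$ we have
\[ |a_0t^{n-1}+\dots+a_{n-1}|\ge a_0(\rho''-\rho')^{n-1}>|t^n| . \]
By Rouch\'e's theorem, the polynomial has $n-1$ roots inside this circle. The remaining root is real and equals $a_0+O(1)$, so it lies in $(1,Y]$ when $Y$ is large. The polynomial is irreducible, since a nonconstant monic factor without this root would have a nonzero integer constant term of modulus less than $1$. Now let $\rho'\to\rho$ and $c\to1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorem C]
Fix $0<\rho<1$. By Theorem A, all but finitely many Pisot numbers of degree $n$ with $\rho(\theta)\le\rho$ belong to $\Lambda_\kk$. Lemma \ref{L:count}, applied to $\rho$ and to $1$, gives
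\[ \liminf_{Y\to\infty}\frac{|\mathcal P_n(Y)\cap\Lambda_\kk|}{|\mathcal P_n(Y)|}\ge\rho^{n(n-1)/2}. \]
Letting $\rho\to1$ proves the Main Theorem, since $\Lambda_\Q\subset\Lambda_\C=\Lambda_W$.

We have also shown that $|\mathcal P_n(Y)\cap\Lambda_\kk|\sim v_{n-1}Y^n/n$. By the theorem of Diller and Favre (see \cite[Section~1.1]{BC} for arbitrary fields), every other element of $\Lambda_\kk\cap(1,Y]$ of degree $n$ is a Salem number. Its minimal polynomial is reciprocal and has coefficients of size $O(Y)$, so there are only $O(Y^{n/2})$ such elements. This proves Theorem C.
\end{proof}

\end{document}
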